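\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,bm}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{remrk}{Remark}

\newcommand\V[1]{\mathbf{#1}}
\newcommand\B[1]{\boldsymbol{#1}}
\newcommand\NA{\mathcal{N}_{\mathrm a}}
\newcommand\NB{\mathcal{N}_{\mathrm b}}
\newcommand\Na{{N_{\mathrm a}}}
\newcommand\Je{\mathbf{J}_{\mathrm e}}
\newcommand\tB{\widetilde{\mathbf{B}}}
\newcommand\tD{\widetilde{\mathbf{D}}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Cooperative Network Navigation:\\ A Short Proof of the Information Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The accuracy of cooperative network navigation is limited by the equivalent Fisher information matrix (EFIM) for the agents' trajectories. Shen, Mazuelas, and Win decomposed this matrix into mobility, temporal, and spatial parts and gave a formula for every block, outlining a derivation that removes the measurement parameters one time instant after another. In this paper, we give a short and complete proof of their theorem, including the formulas. Grouping the model by link makes the information matrix of the measurement parameters block-diagonal, so that one Schur complement yields the decomposition. The formulas follow from the cancellation of a triangular factor. We also correct a transposition in the original statement and obtain the deterministic version by the same argument.
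\end{abstract}

\section{Introduction}

Mobile devices in vehicular, industrial, and rescue networks often have to track their positions where satellite signals are weak. In network navigation, each such device (agent) combines a model of its own motion, measurements from its on-board sensors, and measurements relative to other nodes \cite{SMW,WSD}. The measurements also depend on unknown parameters, such as clock drifts and channel coefficients, and a bound on navigation accuracy must account for the information lost to them.

Equivalent Fisher information (EFI) quantifies this loss. It was developed for the localization of one agent in \cite{SW} and applied to static cooperative networks in \cite{SWW}, where the EFI matrix (EFIM) is assembled from one contribution per link. Shen, Mazuelas, and Win \cite[Theorem~1]{SMW} treated moving agents whose measurement parameters have Markov dynamics driven by the agents' states. Their theorem expresses the EFIM as a sum of mobility, temporal, and spatial terms, and specifies all blocks of each term. Later developments of the theory can be found in \cite{WSD,MSW}.

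The argument outlined in \cite[Appendix~A]{SMW}, which is the only one we know for this model, eliminates the measurement parameters in order of time. Each elimination couples the next parameter to all earlier states. These couplings are tracked by two recursions for temporal cooperation and two more for spatial cooperation, and the decomposition emerges when all the contributions are collected.

In this paper, we prove the theorem without following the elimination. The whole parameter trajectory of a link is treated as one vector, which appears in only one factor of the joint density. Our contributions are these:
\begin{itemize}
\item We obtain the decomposition and its network structure from one block-diagonal inverse, with no recursion and with temporal and spatial cooperation as a single case.
\item We obtain the block formulas by observing that the recursions of \cite{SMW} are the entries of two matrix identities, $\V B=\V U^\dagger\B\Delta\V U$ and $\V D=\tD\V U$, and that $\V U$ cancels in $\V D\V B^{-1}\V D^\dagger$.
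\item We show by an example that the transposes in \cite[(12)]{SMW} must be dropped for blocks that relate different time instants.
\end{itemize}

The tools are classical. The link-by-link viewpoint is that of the static theory \cite{SWW}, and the elimination of a block-diagonal nuisance matrix is standard in bundle adjustment \cite{Triggs}. Incidence vectors are used to express information matrices of relative measurements in \cite{BH,LC}. The identity for $\V B$ is the block Cholesky factorization of a block-tridiagonal matrix \cite{Meurant}, which also underlies the recursive posterior Cram\'er--Rao bound \cite{TMN}. What is new here is their use to shorten the proof, which invokes no result from these works.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:efim} states and proves the theorem and derives two companion results, and Section~\ref{sec:conc} concludes. The appendices, which the proof does not use, match our notation with that of \cite{SMW} and give the example.

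\subsubsection*{Notation}
We write $[\,\cdot\,]^\dagger$ for the transpose, $\otimes$ for the Kronecker product, $\V I_n$ for the identity matrix of order $n$, and $\V A\succ\V 0$ if $\V A$ is positive definite. If $\V A$ is partitioned by time, $\V A^{(n,m)}$ is its $(n,m)$th block. The letter $f$ stands for the probability density function (pdf) of its arguments. Equation numbers in \cite{SMW} refer to the arXiv version.

\section{Problem Formulation}\label{sec:model}

This section recalls the Bayesian model of \cite{SMW}, with its factors grouped by link, and the definition of the EFIM.

\subsection{Network Setting}

The network has a set $\NA=\{1,\dots,\Na\}$ of agents and a finite set $\NB$ of anchors. At time $t_n$, $1\le n\le T$, node $k$ has positional state $\V x_k^{(n)}\in\mathbb R^d$. The anchors' states are known. The agents' states are stacked in a vector $\V x$, ordered by time and, within each time instant, by agent.

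A \emph{link} is an ordered pair $(k,j)\in\mathcal L:=\NA\times(\NA\cup\NB)$, where $j=k$ is allowed. At time $t_n$ it produces a measurement $\V z_{kj}^{(n)}$, which depends on a measurement parameter $\B\gamma_{kj}^{(n)}$ and on
\begin{equation}\label{eq:y}
\V y_{kj}^{(n)}:=\begin{cases}
\V x_k^{(n)}, & j=k \quad\text{(intra-node link)}\\
\V x_k^{(n)}-\V x_j^{(n)}, & j\ne k \quad\text{(inter-node link).}
\end{cases}
\end{equation}
In \cite{SMW}, $\B\gamma_{kk}^{(n)}$ is called $\B\eta_k^{(n)}$, and $\B\gamma_{kj}^{(n)}$ with $j\neq k$ is called $\B\kappa_{kj}^{(n)}$. We write $\V y_{kj}$ and $\B\gamma_{kj}$ for the trajectories over all $T$ instants, $\B\gamma$ for the concatenation of the $\B\gamma_{kj}$, and $\V z$ for all measurements.

\subsection{Bayesian Model}

The joint pdf in \cite[(2)--(4)]{SMW} is, after reordering its factors,
\begin{equation}\label{eq:joint}
f(\V z,\V x,\B\gamma)=\prod_{k\in\NA}\mu_k\prod_{(k,j)\in\mathcal L}g_{kj}
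\end{equation}
where
\begin{equation}\label{eq:factors}
\mu_k:=\prod_{n=1}^T f\big(\V x_k^{(n)}\,\big|\,\V x_k^{(n-1)}\big),\qquad
g_{kj}:=\prod_{n=1}^T
f\big(\B\gamma_{kj}^{(n)}\,\big|\,\V y_{kj}^{(n-1)},\B\gamma_{kj}^{(n-1)}\big)\,
f\big(\V z_{kj}^{(n)}\,\big|\,\V y_{kj}^{(n)},\B\gamma_{kj}^{(n)}\big)
\end{equation}
and variables with time index $0$ are absent. The conditional pdfs need not be Gaussian or time-invariant.

\subsection{Equivalent Fisher Information}

For a product $g$ of factors of the joint pdf, let
\[
\B\Phi_{\B\alpha,\B\beta}(g):=\mathbb E\Big\{-\frac{\partial^2\ln g}{\partial\B\alpha\,\partial\B\beta^\dagger}\Big\}
\]
where the expectation is always taken under the full pdf \eqref{eq:joint}. For $g=f(\V z,\V x,\B\gamma)$, these matrices are the blocks of the Fisher information matrix (FIM).

\begin{defi}[EFIM \cite{SW}]
With $f=f(\V z,\V x,\B\gamma)$, the EFIM for $\V x$ is
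\begin{equation}\label{eq:def}
\Je(\V x):=\B\Phi_{\V x,\V x}(f)-\B\Phi_{\V x,\B\gamma}(f)\,\big[\B\Phi_{\B\gamma,\B\gamma}(f)\big]^{-1}\B\Phi_{\B\gamma,\V x}(f).
\end{equation}
\end{defi}

We make the assumptions implicit in this definition. The logarithm of each conditional pdf in \eqref{eq:factors} has continuous, integrable second derivatives in the states and parameters, and $\B\Phi_{\B\gamma,\B\gamma}(f)\succ\V 0$.\footnote{Since an FIM is positive semidefinite, the last condition only says that the inverse in \eqref{eq:def} exists.} The order in which the entries of $\B\gamma$ are listed does not affect \eqref{eq:def}.

\begin{defi}[Link EFIM]
For $(k,j)\in\mathcal L$, let
\[
\V A_{kj}:=\B\Phi_{\V y_{kj},\V y_{kj}}(g_{kj}),\qquad
\V D_{kj}:=\B\Phi_{\V y_{kj},\B\gamma_{kj}}(g_{kj}),\qquad
\V B_{kj}:=\B\Phi_{\B\gamma_{kj},\B\gamma_{kj}}(g_{kj}).
\]
The EFIM of the link is
\begin{equation}\label{eq:W}
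\V W_{kj}:=\V A_{kj}-\V D_{kj}\V B_{kj}^{-1}\V D_{kj}^\dagger .
\end{equation}
Anchors make no measurements, and we set $\V W_{jk}:=\V 0$ for $j\in\NB$.
\end{defi}

\section{EFIM for Network Navigation}\label{sec:efim}

We begin with the theorem for the Bayesian model. We then treat memoryless and deterministic parameters, and compare the proof with the original derivation.

\subsection{EFIM for Bayesian Model}

The following is \cite[Theorem~1]{SMW}, together with the formulas (27)--(29) to which it refers and with the correction explained in Remark~\ref{rem:transpose}.

\begin{thm}\label{thm:main}
In the model \eqref{eq:joint}--\eqref{eq:factors},
\begin{equation}\label{eq:main}
\Je(\V x)=\Je^{\mathrm m}(\V x)+\Je^{\mathrm t}(\V x)+\Je^{\mathrm s}(\V x)
\end{equation}
where the mobility, temporal, and spatial terms are symmetric matrices whose $(n,m)$th blocks are, respectively,
\[
\V P^{(n,m)}=\diag\big\{\V P_1^{(n,m)},\dots,\V P_\Na^{(n,m)}\big\},\qquad
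\V K^{(n,m)}=\diag\big\{\V K_1^{(n,m)},\dots,\V K_\Na^{(n,m)}\big\},
\]
and the matrix $\V S^{(n,m)}$ with $d\times d$ blocks
\begin{equation}\label{eq:S}
\big[\V S^{(n,m)}\big]_{k,j}=\begin{cases}
\sum_{i\in(\NA\cup\NB)\setminus\{k\}}\V S_{ki}^{(n,m)}, & j=k\\[1mm]
-\V S_{kj}^{(n,m)}, & j\ne k
\end{cases}\qquad(k,j\in\NA).
\end{equation}
Here
\begin{equation}\label{eq:PKS}
\V P_k^{(n,m)}=\B\Phi_{\V x_k^{(n)},\V x_k^{(m)}}(\mu_k),\qquad
\V K_k^{(n,m)}=\V W_{kk}^{(n,m)},\qquad
\V S_{kj}^{(n,m)}=\V W_{kj}^{(n,m)}+\V W_{jk}^{(n,m)},
\end{equation}
and $\V P_k^{(n,m)}=\V 0$ for $|n-m|>1$.

Moreover, for every link (whose subscript we omit) and all $n\le m$,
\begin{equation}\label{eq:blocks}
\V W^{(n,m)}=\delta_{nm}\,\V A^{(n,n)}-\sum_{l=m}^T\tD^{(n,l)}\big[\tB^{(l)}\big]^{-1}\tD^{(m,l)\,\dagger}
\end{equation}
where $\delta_{nm}$ is the Kronecker delta, $\tB^{(1)}:=\V B^{(1,1)}$, $\tD^{(n,1)}:=\V D^{(n,1)}$, and, for $1\le l<T$,
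\begin{align}
\tB^{(l+1)}&:=\V B^{(l+1,l+1)}-\V B^{(l,l+1)\,\dagger}\,\V G^{(l)}\label{eq:recB}\\
\tD^{(n,l+1)}&:=\V D^{(n,l+1)}-\tD^{(n,l)}\,\V G^{(l)}\label{eq:recD}
\end{align}
with $\V G^{(l)}:=\big[\tB^{(l)}\big]^{-1}\V B^{(l,l+1)}$. All the inverses exist.
\end{thm}

\begin{IEEEproof}
\emph{Step 1 (sum over links).}
Let $\V e_k\in\mathbb R^\Na$ be the $k$th standard basis vector if $k$ is an agent, and zero if $k$ is an anchor. Put $\V a_{kk}:=\V e_k$, and $\V a_{kj}:=\V e_k-\V e_j$ for $j\neq k$. By \eqref{eq:y},
\[
\V y_{kj}=\V H_{kj}\V x+\text{constant},\qquad
\V H_{kj}:=\V I_T\otimes\V a_{kj}^\dagger\otimes\V I_d .
\]
Take the logarithm of \eqref{eq:joint} and differentiate twice. The matrix $\V H_{kj}$ is constant and $\B\gamma_{kj}$ occurs only in $g_{kj}$, so
\[
\B\Phi_{\V x,\V x}(f)=\Je^{\mathrm m}(\V x)+\sum_{(k,j)\in\mathcal L}\V H_{kj}^\dagger\V A_{kj}\V H_{kj},\qquad
\B\Phi_{\V x,\B\gamma_{kj}}(f)=\V H_{kj}^\dagger\V D_{kj},\qquad
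\B\Phi_{\B\gamma,\B\gamma}(f)=\diag\{\V B_{kj}\}
\]
with $\Je^{\mathrm m}(\V x):=\sum_k\B\Phi_{\V x,\V x}(\mu_k)$. Hence every $\V B_{kj}\succ\V 0$, and \eqref{eq:def} becomes
\begin{equation}\label{eq:sum}
\Je(\V x)=\Je^{\mathrm m}(\V x)+\sum_{(k,j)\in\mathcal L}\V H_{kj}^\dagger\V W_{kj}\V H_{kj}.
\end{equation}
This is \eqref{eq:main}, where $\Je^{\mathrm t}(\V x)$ collects the terms with $j=k$ and $\Je^{\mathrm s}(\V x)$ those with $j\ne k$.

\emph{Step 2 (network structure).}
Each factor of $\mu_k$ involves only agent $k$, at one instant or two consecutive instants. This gives the assertions on $\V P^{(n,m)}$. The $(n,m)$th block of $\V H_{kj}^\dagger\V W_{kj}\V H_{kj}$ is
\[
\big(\V a_{kj}\V a_{kj}^\dagger\big)\otimes\V W_{kj}^{(n,m)} .
\]
If $j=k$ or $j\in\NB$, the only nonzero entry of $\V a_{kj}\V a_{kj}^\dagger$ is a $1$ at $(k,k)$. If $j$ is another agent, the nonzero entries of $\V a_{kj}\V a_{kj}^\dagger=\V a_{jk}\V a_{jk}^\dagger$ are $1$ at $(k,k)$ and $(j,j)$, and $-1$ at $(k,j)$ and $(j,k)$. Summing over the links gives the stated $\V K^{(n,m)}$ and $\V S^{(n,m)}$.

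\emph{Step 3 (block formula).}
Fix a link. Each factor of $g$ in \eqref{eq:factors} involves no unknowns other than $\V y^{(n)}$, $\B\gamma^{(n)}$, $\B\gamma^{(n+1)}$ for a single $n$. Thus $\V A$ is block-diagonal, $\V B$ is block-tridiagonal, and $\V D$ is block upper triangular.

Suppose for the moment that $\tB^{(1)},\dots,\tB^{(T-1)}$ are invertible. Let $\tD$ have blocks $\tD^{(n,l)}$, and let
\[
\B\Delta:=\diag\big\{\tB^{(1)},\dots,\tB^{(T)}\big\},\qquad
\V U:=\begin{bmatrix}
\V I&\V G^{(1)}&&\\
&\V I&\ddots&\\
&&\ddots&\V G^{(T-1)}\\
&&&\V I
\end{bmatrix}.
\]
Then
\begin{equation}\label{eq:fact}
\V B=\V U^\dagger\B\Delta\V U,\qquad \V D=\tD\,\V U .
\end{equation}
Indeed, both sides of the first identity are symmetric and block-tridiagonal; its superdiagonal is the definition of $\V G^{(l)}$, and its diagonal is \eqref{eq:recB} with its initial condition. The second identity is \eqref{eq:recD} with its initial condition.

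The first identity also justifies the supposition. If $\tB^{(1)},\dots,\tB^{(l-1)}$ are invertible, it applies to the leading $l\times l$ blocks of $\V B\succ\V 0$ and gives $\tB^{(l)}\succ\V 0$ by congruence. Taking $l=1,\dots,T$ in turn, we get $\B\Delta\succ\V 0$.

The invertible factor $\V U$ now cancels in \eqref{eq:W}:
\[
\V W=\V A-\tD\V U\,\big(\V U^\dagger\B\Delta\V U\big)^{-1}\,\V U^\dagger\tD^\dagger
=\V A-\tD\B\Delta^{-1}\tD^\dagger .
\]
Since $\tD=\V D\V U^{-1}$ is block upper triangular, the $(n,m)$th block of this equation is \eqref{eq:blocks}.
\end{IEEEproof}

\begin{remrk}\label{rem:uses}
Each part of the theorem comes from one feature of the model.
\begin{itemize}
\item Additivity holds because no two links share a measurement parameter.
\item The forms of $\V K^{(n,m)}$ and $\V S^{(n,m)}$ hold because a link observes either one state or a difference of two states. The two kinds of cooperation differ only in the vector $\V a_{kj}$.
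\item The Markov property of the measurement parameters is needed only for \eqref{eq:blocks}. Steps 1 and 2 apply to any factors $g_{kj}$ whose unknowns are $\V y_{kj}$ and $\B\gamma_{kj}$, so \eqref{eq:main}--\eqref{eq:PKS} remain true for links with arbitrary memory.
\end{itemize}
\end{remrk}

\begin{remrk}\label{rem:transpose}
For agents $k<j$, the $(j,k)$th block of $\V S^{(n,m)}$ is printed in \cite[(12)]{SMW} as $-\V S_{kj}^{(n,m)\,\dagger}$, whereas \eqref{eq:S} gives $-\V S_{jk}^{(n,m)}=-\V S_{kj}^{(n,m)}$. The two agree whenever $\V S_{kj}^{(n,m)}$ is symmetric, and in particular for $n=m$. For $n\neq m$ the printed form can fail, as Appendix~\ref{apd:example} shows. In all other respects the two statements coincide (see Appendix~\ref{apd:dictionary}).
\end{remrk}

\subsection{EFIM for Memoryless and Deterministic Models}

Two further results of \cite{SMW} concern parameters that are not coupled in time, and neither needs Step~3. As in \cite{SMW}, write
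$\B\Psi_{\B\alpha,\B\beta}^{\B\xi}(g):=\B\Phi_{\B\alpha,\B\beta}(g)-\B\Phi_{\B\alpha,\B\xi}(g)\,[\B\Phi_{\B\xi,\B\xi}(g)]^{-1}\B\Phi_{\B\xi,\B\beta}(g)$.

\begin{cor}\label{cor:memoryless}
Suppose that each link factor in \eqref{eq:joint} has the form $g=\prod_{l=1}^Tg^{(l)}$, where the unknowns in $g^{(l)}$ are the link's $\V y$ and $\B\gamma^{(l)}$. Then \eqref{eq:main}--\eqref{eq:PKS} hold with
\begin{equation}\label{eq:memoryless}
\V W^{(n,m)}=\sum_{l=1}^T\B\Psi_{\V y^{(n)},\V y^{(m)}}^{\B\gamma^{(l)}}\big(g^{(l)}\big).
\end{equation}
For deterministic $\V x$ and $\B\gamma$, with likelihood $\prod g_{kj}$ and expectations over $\V z$ alone, the same holds with $\Je^{\mathrm m}(\V x)=\V 0$.
\end{cor}

\begin{IEEEproof}
Steps 1 and 2 apply unchanged, with $\mu_k=1$ in the deterministic case. For each link, $\V A=\sum_l\B\Phi_{\V y,\V y}(g^{(l)})$, the $l$th block column of $\V D$ is $\B\Phi_{\V y,\B\gamma^{(l)}}(g^{(l)})$, and $\V B$ is block-diagonal with blocks $\B\Phi_{\B\gamma^{(l)},\B\gamma^{(l)}}(g^{(l)})$. Substitution in \eqref{eq:W} gives \eqref{eq:memoryless}.
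\end{IEEEproof}

\begin{remrk}
For $g^{(l)}=f(\B\gamma^{(l)})\,f(\V z^{(l)}|\V y^{(l)},\B\gamma^{(l)})$, a term of \eqref{eq:memoryless} vanishes unless $n=m=l$. This is \cite[Corollary~1]{SMW}. For the deterministic model with $g^{(l)}=f(\V z^{(l)}|\V y^{(l-n_0)},\dots,\V y^{(l+n_0')},\B\gamma^{(l)})$ and $n\le m$, a term vanishes unless $m-n_0'\le l\le n+n_0$. This is \cite[Theorem~2]{SMW}.
\end{remrk}

\subsection{Discussion}

In \cite{SMW}, the matrices $\tB^{(l)}$ and $\tD^{(n,l)}$ are blocks of partially reduced FIMs. To complete that outline, one describes the reduced matrix at each stage, checks that the next elimination preserves the description, adds up the corrections to every pair of states, and uses the fact that successive Schur complements equal a single one. The outline treats $\B\eta$ and $\B\kappa$ separately.

None of these tasks arises above. The network structure is settled by \eqref{eq:sum} before any recursion is used, and no partially reduced FIM is formed. The elimination in time order survives only as the matrix $\V U$. The couplings that it creates between distant time instants are contained in $\V U^{-1}$, whose blocks we never have to compute.

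\section{Conclusion}\label{sec:conc}

We gave a self-contained proof of the decomposition theorem of Shen, Mazuelas, and Win, with all of its block formulas and with one transposition corrected. The EFIM is the mobility information plus one term per link, and the recursive formula for that term follows from the two identities \eqref{eq:fact}. The same sum over links covers deterministic parameters and links with arbitrary memory.

\appendices

\section{Correspondence With the Original Formulas}\label{apd:dictionary}

Fix a link, and let $p^{(n)}:=f(\B\gamma^{(n)}|\V y^{(n-1)},\B\gamma^{(n-1)})$, $q^{(n)}:=f(\V z^{(n)}|\V y^{(n)},\B\gamma^{(n)})$, and $p^{(T+1)}:=1$. A factor contributes to $\B\Phi_{\B\alpha,\B\beta}$ only if it contains both $\B\alpha$ and $\B\beta$. Therefore
\begin{align*}
\V A^{(n,n)}&=\B\Phi_{\V y^{(n)},\V y^{(n)}}\big(p^{(n+1)}q^{(n)}\big),\\
\V B^{(n,n)}&=\B\Phi_{\B\gamma^{(n)},\B\gamma^{(n)}}\big(p^{(n)}p^{(n+1)}q^{(n)}\big),&
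\V B^{(n,n+1)}&=\B\Phi_{\B\gamma^{(n)},\B\gamma^{(n+1)}}\big(p^{(n+1)}\big),\\
\V D^{(n,n)}&=\B\Phi_{\V y^{(n)},\B\gamma^{(n)}}\big(p^{(n+1)}q^{(n)}\big),&
\V D^{(n,n+1)}&=\B\Phi_{\V y^{(n)},\B\gamma^{(n+1)}}\big(p^{(n+1)}\big),
\end{align*}
and all other blocks of $\V D$ vanish.

On link $(k,j)$, differentiation in $\V y_{kj}^{(n)}$ is the same as differentiation in $\V x_k^{(n)}$. Thus our $\V B,\V D$ are the matrices $\V B_k,\V D_k$ of \cite[Appendix~A]{SMW} when $j=k$, and the matrices $\V C_{kj},\V E_{kj}$ when $j\ne k$. Recursion \eqref{eq:recB} is the one given there for $\tB_k$ and $\widetilde{\V C}_{kj}$. Recursion \eqref{eq:recD} yields
\[
\tD^{(n,n)}=\V D^{(n,n)},\qquad
\tD^{(n,n+1)}=\V D^{(n,n+1)}-\V D^{(n,n)}\V G^{(n)},\qquad
\tD^{(n,l+1)}=-\tD^{(n,l)}\V G^{(l)}\quad(l>n),
\]
which are the three cases given there for $\tD_k$ and $\widetilde{\V E}_{kj}$.

Hence \eqref{eq:PKS} and \eqref{eq:blocks} are \cite[(27)--(29)]{SMW}. In (29), the term $\V A_{jk}^{(n,n)}$ is written with two derivatives in $\V x_k^{(n)}$, whose signs cancel. In (27), the labels $m=0$ and $m=1$ are to be read as $m=n$ and $m=n+1$.

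\section{Example for Remark~\ref{rem:transpose}}\label{apd:example}

Take $\Na=T=d=2$, and let $\V u_1,\V u_2$ be the standard basis of $\mathbb R^2$. The agents follow independent Gaussian random walks. Link $(1,2)$ has scalar parameters and measurements
\[
\gamma^{(1)}=v^{(1)},\qquad
\gamma^{(2)}=\V u_2^\dagger\V y^{(1)}+v^{(2)},\qquad
z^{(n)}=\V u_1^\dagger\V y^{(n)}+\gamma^{(n)}+w^{(n)}
\]
with independent standard Gaussian noises $v^{(n)},w^{(n)}$. On every other link, the parameters and measurements are standard Gaussian and independent of everything else, so that the link EFIM is zero. For link $(1,2)$,
\[
\V A^{(1,2)}=\V 0,\qquad \V B=2\,\V I_2,\qquad
\V D=\begin{bmatrix}\V u_1&-\V u_2\\ \V 0&\V u_1\end{bmatrix},
\]
and \eqref{eq:W} gives $\V S_{12}^{(1,2)}=\V W_{12}^{(1,2)}=\tfrac12\V u_2\V u_1^\dagger$. By \eqref{eq:sum}, the block of $\Je(\V x)$ with rows $\V x_2^{(1)}$ and columns $\V x_1^{(2)}$ is $-\tfrac12\V u_2\V u_1^\dagger$. The form printed in \cite[(12)]{SMW} would give the different matrix $-\tfrac12\V u_1\V u_2^\dagger$.

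\end{document}
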